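# Harmonic functions in stationary environments without diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Duminil-Copin, Kozma and Yadin proved that a stationary environment of polynomial growth has no nonconstant sublinear harmonic function, provided that its random walk is at most diffusive. We remove the assumption on the walk and find the optimal conclusion. In every stationary environment of polynomial growth, harmonic functions of growth $o(\sqrt{r\log\log r})$ are constant, and there is a uniformly elliptic one with a nonconstant harmonic function of growth $O(\sqrt{r\log\log r})$. For environments in $\mathbb Z^d$ the threshold is higher: when $d\ge4$, growth $O(\sqrt r\log^\beta r)$ forces a harmonic function to be constant if and only if $\beta\le1/4$. The lower bounds combine entropy with a determinant inequality for quadratic variations. The examples come from a martingale tracking problem.

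## 1. Introduction

On a complete manifold of nonnegative Ricci curvature, a harmonic function of sublinear growth is constant [CY]. The same holds on groups of polynomial growth [HS], while on larger groups harmonic functions can grow arbitrarily slowly [AK]. In random media, such Liouville theorems express the uniqueness of the corrector, the sublinear function which one adds to the position of the walker to obtain a martingale [BB].

A very general theorem of this kind is the main result of Benjamini, Duminil-Copin, Kozma and Yadin [BDKY, Theorem 3]. It excludes nonconstant sublinear harmonic functions in any stationary environment, reversible or not, which has polynomial growth and an at most diffusive walk. Ganguly, Lee and Peres [GLP] later removed the diffusivity assumption for simple random walk on stationary random graphs. Their proof relies on reversibility. For a nonreversible walk of unknown speed, the argument of [BDKY] only excludes growth $o(\sqrt r)$.

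This paper determines the true rate in the nonreversible case. We begin with the lattice. Precise definitions follow the statement.

**Theorem 1.** *Let $d\ge2$.*

1. *If $\beta\le1/4$, then in every stationary environment in $\mathbb Z^d$, almost surely every harmonic function with $h(x)=O(|x|^{1/2}\log^\beta|x|)$ is constant.*
2. *If $\beta>1/4$ and $d\ge4$, or if $\beta>1/2$, then there is a uniformly elliptic nearest neighbor stationary environment on $\mathbb Z^d$ which almost surely has a nonconstant harmonic function of this growth.*

In dimensions 2 and 3 we do not know what happens for $1/4<\beta\le1/2$.

### Stationary environments

We use the setting of [BDKY]. An *environment* is a random triple $(P,V,\rho)$, where $P$ is an irreducible transition matrix on a countable set $V$ and $\rho\in V$. It is *stationary* if $(P,V,X_1)$ has the same law as $(P,V,\rho)$ up to isomorphism, where $(X_n)$ is the chain started at $\rho$. The distance $\mathbf d(x,y)$ is the least $n$ with $P^n(x,y)>0$, and $\mathbf B_x(r)=\{y:\mathbf d(x,y)\le r\}$. A function $h$ is *harmonic* if $Ph=h$. The environment has *polynomial growth* if
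$$\limsup_{n\to\infty}\frac{\log|\mathbf B_\rho(n)|}{\log n}<\infty\qquad\text{almost surely.}$$

For an environment *in $\mathbb Z^d$* we require that $V\subset\mathbb Z^d$, that the steps have bounded length, and that the isomorphisms be translations. A nearest neighbor walk on a graph is *uniformly elliptic* if it moves to each neighbor with probability bounded below by a positive constant.

Stationarity refers to the viewpoint of the walker. Our Liouville theorems cover, for instance, all translation invariant doubly stochastic environments with bounded steps. We do not claim that our examples are translation invariant.

### The minimal growth of a harmonic function

Put
$$\varphi(r)=\sqrt{r\log\log(16+r)}.$$
Here is our main result.

**Theorem 2.** *Let $(P,V,\rho)$ be a stationary environment of polynomial growth.*

1. *Almost surely, every harmonic function with $h(x)=o(\varphi(\mathbf d(\rho,x)))$ is constant.*
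2. *If the random variables $n^{-1}\mathbf E_\rho\,\mathbf d(\rho,X_n)^2$ are tight, then almost surely every harmonic function with $h(x)=o(\mathbf d(\rho,x))$ is constant.*

Here $\mathbf E_\rho$ averages over the walk only. Part 2 contains Theorem 3 of [BDKY], which assumes the annealed bounds $\mathbb E|\mathbf B_\rho(n)|\le Cn^d$ and $\mathbb E\,\mathbf d(\rho,X_n)^2\le Cn$, and it follows from a short modification of their proof. The substance is part 1, which assumes nothing about the speed of the walk and cannot be improved.

**Theorem 3.** *There is a stationary environment with the following properties. It is a uniformly elliptic nearest neighbor walk on a graph satisfying $|\mathbf B_x(r)|\le Cr^4$ for all $x$ and $r\ge1$. Almost surely, it has a nonconstant harmonic function with*
$$|h(x)-h(y)|\le C\varphi(\mathbf d(x,y))\qquad\text{for all }x,y.$$

In particular, the theorem of [GLP] does not extend to nonreversible walks.

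### An integral test

The extra gain in $\mathbb Z^d$ comes from the fact that two walkers in Euclidean space cannot separate at linear speed on all scales. This leads to the following criterion, which contains part 1 of Theorem 1.

**Theorem 4.** *Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing, with*
$$\int_1^\infty\frac{dr}{r\,\psi(r)^4}=\infty .$$
*In every stationary environment in $\mathbb Z^d$, almost surely every harmonic function with $h(x)=O(|x|^{1/2}\psi(|x|))$ is constant.*

### The method

One would like to apply the law of the iterated logarithm to the martingale $h(X_n)$. The difficulty is that $h$ need not have stationary increments, so the martingale could slow down exactly when it is about to become large. We show that on most scales this cannot happen: the quadratic variations over two consecutive time intervals are nearly equal, simultaneously for all slowly growing harmonic functions.

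The entropy method goes back to Avez and to Kaimanovich and Vershik [KV]. We use it in the form given in [BDKY], which builds on [BC, EK]. The selection of scales by determinants is inspired by Colding and Minicozzi [CM] and Kleiner [K]. Averages of tensor squares of Hilbert space valued increments appear in the work of Ozawa [O]. The estimate on two walkers is a form of the Markov convexity of Hilbert space [LNP, MN].

Our examples use a variant of Laakso's spaces [L], embedded scale by scale in the manner of Assouad [A] and Tessera [T].

### Organization of the paper

Section 2 gives an entropy bound for a fixed chain and proves part 2 of Theorem 2. Section 3 compares quadratic variations. In Section 4 we deduce part 1 of Theorem 2 and Theorem 4. Section 5, which can be read independently, proves Theorem 3 and part 2 of Theorem 1. Section 6 lists some questions.

### Notation

We write $\mathbb P,\mathbb E$ for the law of the environment. For the walk on a fixed chain, started from a vertex $x$ or a measure $\pi$, we write $\mathbf P_x,\mathbf E_x$ or $\mathbf P_\pi,\mathbf E_\pi$. We set
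$$|\nabla h|(x)=\mathbf E_x|h(X_1)-h(x)|,\qquad \pi_N=\frac1N\sum_{t=0}^{N-1}P^t(\rho,\cdot).$$
The constants $c,C>0$ may change from line to line.

## 2. Entropy without moment assumptions

Fix a chain whose balls are finite. Let $H_n(x)$ be the entropy of $P^n(x,\cdot)$, and let
$$I_n(x)=H_n(x)-PH_{n-1}(x).$$
This is the mutual information of $X_1$ and $X_n$ under $\mathbf P_x$. It is nonnegative and, by the Markov property, nonincreasing in $n$.

For probability measures $\mu,\nu$ put $\Delta(\mu,\nu)^2=\sum_z(\mu(z)-\nu(z))^2/(\mu(z)+\nu(z))$. Cauchy–Schwarz gives $\|\mu-\nu\|_1\le\sqrt2\,\Delta(\mu,\nu)$. We need two inequalities from [BDKY, Lemma 7 and (11)], both valid for a fixed chain:
$$\mathbf E_x\,\Delta\big(P^n(x,\cdot),P^{n-1}(X_1,\cdot)\big)^2\le2I_n(x),\tag{1}$$
and, for harmonic $h$,
$$|\nabla h|(x)^2\le4I_n(x)\,\mathbf E_x\big(h(X_n)-h(x)\big)^2.\tag{2}$$

Given $D\ge1$, call a finitely supported probability measure $\pi$ on $V$ *$N$-admissible* if
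$$\|\pi P-\pi\|_{\mathrm{TV}}\le1/N\qquad\text{and}\qquad|\mathbf B_x(2N)|\le N^D\ \text{ for all }x\in\operatorname{supp}\pi.$$
For example, $\pi_N$ is $N$-admissible when $|\mathbf B_\rho(3N)|\le N^D$. Under $\mathbf P_\pi$, shifting the path by $t$ steps changes its law by at most $t/N$ in total variation.

**Lemma 5.** *If $\pi$ is $N$-admissible and $0\le s\le N$, then*
$$\sum_{n=1}^N\mathbf E_\pi I_n(X_s)\le2D\log N.$$

*Proof.* With $F=\sum_{n<N}H_n$ we have $\sum_{n\le N}I_n=H_N+F-PF$. On the support of $\pi P^s$ we have $H_N\le D\log N$. On the supports of $\pi P^s$ and $\pi P^{s+1}$ we have $0\le F\le ND\log N$. These two measures are within $1/N$ in total variation. ∎

*Proof of Theorem 2, part 2.* Fix $\eta>0$. Choose $D$ so that $\mathbb P(|\mathbf B_\rho(3N)|>N^D)\le\eta$ for large $N$. By stationarity we may resample the root from $\pi_N$. Lemma 5 and Markov's inequality then show that, with probability at least $1-2\eta$,
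$$\sum_{n\le N}I_n(\rho)\le\frac{2D}\eta\log N.$$

Next choose $b$ so that each $n$ belongs to $\mathcal N=\{n:\mathbf E_\rho\mathbf d(\rho,X_n)^2\le bn\}$ with probability at least $1-\eta$. By Markov's inequality, with probability at least $1-2\eta$,
$$\sum_{n\in\mathcal N,\,n\le N}\frac1n\ge\frac12\log N.$$

With probability at least $1-4\eta$, both inequalities hold for infinitely many $N$. Then $nI_n(\rho)$ is bounded along an infinite subset of $\mathcal N$. If $h$ is sublinear, then $\mathbf E_\rho(h(X_n)-h(\rho))^2=o(n)$ along $\mathcal N$, and (2) gives $|\nabla h|(\rho)=0$.

Let $\eta\to0$. Sublinearity does not depend on the root, so stationarity and irreducibility give the same conclusion at every vertex. ∎

## 3. Comparing quadratic variations

In this section the chain is fixed, $N=2^{16K}$ with $K\ge8$ an integer, and $\pi$ is $N$-admissible. Constants depend only on $D$. Define
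$$e_h(t,m)=\min\bigg\{1,\ \Big(\frac1m\sum_{s=t}^{t+m-1}\big(h(X_{s+1})-h(X_s)\big)^2\Big)^{1/2}\bigg\}.$$
Given an integer $n$, let
$$W_m(t)=\sup_h\,|e_h(t,m)-e_h(t+m,m)|,$$
where the supremum is over all harmonic $h$ satisfying
$$|h-h(X_t)|\le\sqrt n\quad\text{on }\mathbf B_{X_t}(n).\tag{3}$$
Thus $W_m(t)\in[0,1]$ is a function of $X_t,\dots,X_{t+2m}$. Because of the supremum, we will later be free to let $h$ depend on the path.

**Proposition 6.** *There is an integer $n\in[\sqrt N,N]$ for which*
$$\sum_{j=0}^{K-1}\mathbf E_\pi W_{2^j}(0)^2\le C\log K.$$

*Proof.* Let $T=4^K=N^{1/8}$. Since $\sum_{n=\sqrt N}^N1/n\ge\frac12\log N$, Lemma 5 provides $n\in[\sqrt N,N]$ with
$$\frac1T\sum_{s<T}\mathbf E_\pi I_{n-s}(X_s)\le\frac{4D}n.$$
For $0\le s\le T$, let $p_s=P^{n-s}(X_s,\cdot)$ be the conditional law of $X_n$ at time $s$. Put $\Delta_s=\Delta(p_s,p_{s+1})$. By (1), the average of $\mathbf E_\pi\Delta_s^2$ over $s<T$ is at most $8D/n$.

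Consider the random measure $\nu(z)=\max_{s\le T}p_s(z)$. Its total mass is at most $1+\sqrt2\sum_{s<T}\Delta_s$. As $\sqrt n\ge T^2$, we get
$$\mathbf P_\pi(\nu(V)>2)\le CT/\sqrt n\le C/T.\tag{4}$$
Equip the functions on the finite set $\operatorname{supp}\nu$ with the Euclidean norm $\|g\|^2=\frac1{2n}\sum_z\nu(z)g(z)^2$. The quadratic form
$$q_s(g)=\Big(\sum_z(p_{s+1}(z)-p_s(z))g(z)\Big)^2$$
has trace $2n\sum_z(p_{s+1}(z)-p_s(z))^2/\nu(z)\le4n\Delta_s^2$. Hence
$$\Lambda:=\frac1T\sum_{s<T}\operatorname{tr}q_s\qquad\text{satisfies}\qquad\mathbf E_\pi\Lambda\le32D.\tag{5}$$

Now fix the path. Reading indices modulo $T$, put $Q_{t,j}=2^{-j}\sum_{s=t}^{t+2^j-1}q_s$. Then $Q_{t,j+1}$ is the average of $Q_{t,j}$ and $Q_{t+2^j,j}$. For $\delta>0$, let $F_\delta(Q)=\log\det(1+Q/\delta)$ and
$$\Gamma^\delta_{t,j}=F_\delta(Q_{t,j+1})-\tfrac12F_\delta(Q_{t,j})-\tfrac12F_\delta(Q_{t+2^j,j}).$$
After averaging over $t$, the sum over $j$ telescopes. Since $0\le F_\delta(Q)\le\operatorname{tr}Q/\delta$, we obtain
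$$\sum_{j<K}\frac1T\sum_{t<T}\delta\,\Gamma^\delta_{t,j}\le\Lambda.\tag{6}$$

Let $\mu_i$ be the eigenvalues of $\delta\|\cdot\|^2+Q_{t,j}$ relative to $\delta\|\cdot\|^2+Q_{t+2^j,j}$. Simultaneous diagonalization gives
$$\Gamma^\delta_{t,j}=\sum_i\log\frac{1+\mu_i}{2\sqrt{\mu_i}},$$
and every term is nonnegative. Suppose that on some vector one of these two forms exceeds the other by a factor at least $1+\epsilon$, where $0\le\epsilon\le1$. Then some $\mu_i$ or $1/\mu_i$ is at least $1+\epsilon$, so $\Gamma^\delta_{t,j}\ge c\epsilon^2$.

We now bring in harmonic functions. Suppose that $\nu(V)\le2$, that $m=2^j$ and $t+2m\le T$, and that $h$ satisfies (3). The function $g=(h-h(X_t))\mathbf 1_{\mathbf B_{X_t}(n)}$ has $\|g\|\le1$. For $s\ge t$ the measure $p_s$ is supported in $\mathbf B_{X_t}(n)$, so harmonicity gives
$$q_s(g)=(h(X_{s+1})-h(X_s))^2\qquad(t\le s<T).$$

Let $a\ge b$ be the two numbers $e_h(t,m)^2$ and $e_h(t+m,m)^2$. Suppose that $a>b$ and $a\ge1/K$, and choose a power of two $\delta\le1$ in $[a,2a]$. As $b<1$, the truncation at 1 does not affect $b$. So the ratio of our two forms at $g$ is at least
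$$\frac{\delta\|g\|^2+a}{\delta\|g\|^2+b}\ge1+\frac{a-b}{2\delta}.$$
Consequently $(\sqrt a-\sqrt b)^2\le(a-b)^2/a\le C\delta\,\Gamma^\delta_{t,j}$. Including the case $a<1/K$, we have shown that
$$W_{2^j}(t)^2\le\frac1K+C\sum_\delta\delta\,\Gamma^\delta_{t,j},$$
where $\delta$ runs over the $O(\log K)$ powers of two in $[1/K,1]$.

The times with $t+2m>T$ form a fraction at most $2^K/T$ of $[0,T)$. Together with (4), (5) and (6), this gives
$$\sum_{j<K}\frac1T\sum_{t<T}\mathbf E_\pi W_{2^j}(t)^2\le C\log K.$$
Finally, replacing $W_{2^j}(t)$ by $W_{2^j}(0)$ changes the left side by at most $KT/N\le1$. ∎

From now on, $n$ is the integer given by Proposition 6.

**Corollary 7.** *There is $C_1=C_1(D)\ge1$ such that, for at least $K/4$ integers $j\in[K/2,K)$, the scale $m=2^j$ satisfies*
$$\mathbf E_\pi[mI_m(X_0)]\le C_1,\qquad\mathbf E_\pi W_m(0)^2\le C_1\frac{\log K}K.\tag{7}$$

*Proof.* By monotonicity, $\sum_{j<K}2^jI_{2^j}\le2\sum_{l\le N}I_l$, whose mean is at most $CK$ by Lemma 5. Together with Proposition 6, this shows that for large $C_1$ each inequality in (7) fails for at most $K/16$ values of $j$. ∎

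We also need a truncated version of (2).

**Lemma 8.** *If $h$ is harmonic and $|h-h(x)|\le\sqrt m$ on $\mathbf B_x(m)$, then*
$$|\nabla h|(x)^2\le96\,mI_m(x)\,\mathbf E_xe_h(0,m)^2.$$

*Proof.* Let $\xi_s=h(X_{s+1})-h(X_s)$ and $Y=\frac1m\sum_{s<m}\xi_s^2$. By (2), $|\nabla h|(x)^2\le4mI_m(x)\mathbf E_xY$.

We have $\xi_s^2\le4m$. Moreover, the conditional mean of $\sum_{s<u<m}\xi_u^2$ at time $s+1$ is a conditional variance of $h(X_m)$, so it is at most $m$. Expanding the square gives $\mathbf E_xY^2\le6\mathbf E_xY$. Since $12\min(Y,1)\ge Y-Y^2/12$, we get $\mathbf E_x\min(Y,1)\ge\mathbf E_xY/24$. ∎

## 4. Slowly growing harmonic functions are constant

Stationarity enters only through the following observation. Let $\mathcal G$ be a measurable property of rooted chains, and identify it with the set of $x$ for which $(P,V,x)$ has this property. By the ergodic theorem and bounded convergence,
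$$\theta(\mathcal G)=\lim_{N\to\infty}\pi_N(\mathcal G)$$
exists almost surely and has mean $\mathbb P(\rho\in\mathcal G)$. In particular, $\mathcal G_r\uparrow\mathcal G$ implies $\theta(\mathcal G_r)\uparrow\theta(\mathcal G)$ almost surely.

If $\mathcal G$ is nonempty with positive probability, then $\mathbb P(\rho\in\mathcal G)>0$ by irreducibility and stationarity. Hence $\theta(\mathcal G)>0$ with positive probability.

The properties used below assert the existence of a harmonic function obeying given bounds. They are measurable because, by compactness, such a function exists as soon as one exists on every finite ball.

*Proof of Theorem 2, part 1.* For rational $\varepsilon>0$ and integer $r$, let $\mathcal G_{\varepsilon,r}$ be the set of $x$ admitting a harmonic function $h_x$ with
$$|\nabla h_x|(x)=1,\qquad|h_x-h_x(x)|\le\varepsilon\varphi(s)\ \text{ on }\mathbf B_x(s)\text{ for all }s\ge r.$$
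If the theorem fails, then $\mathcal G=\bigcap_\varepsilon\bigcup_r\mathcal G_{\varepsilon,r}$ is nonempty with positive probability. We may therefore fix a chain and numbers $\theta\in(0,1]$ and $D$ such that $\pi_N$ is $N$-admissible for all large $N$, and $\sup_r\theta(\mathcal G_{\varepsilon,r})\ge\theta$ for all $\varepsilon$.

Put $c_0=\theta/(384C_1)$. Fix a rational $\varepsilon\in(0,c_0/256)$, and then $r$ with $\theta(\mathcal G_{\varepsilon,r})>\theta/2$.

Let $K$ be large, $N=2^{16K}$, $\pi=\pi_N$ and $L=\lceil\log K\rceil$. Take a scale $m$ from Corollary 7. By Markov's inequality, the set
$$U=\{x\in\mathcal G_{\varepsilon,r}:mI_m(x)\le4C_1/\theta\}$$
has $\pi(U)\ge\theta/4$. Start the walk at $x\in U$. Put $h=h_x/\sqrt L$ and $e_i=e_h(im,m)$. Since $\log\log(16+2N)\le2L$, we have
$$|h-h(x)|\le\varepsilon\sqrt{2s}\quad\text{on }\mathbf B_x(s),\qquad m\le s\le2N.\tag{8}$$

We first show that $h(X_t)$ moves during the first $m$ steps. Lemma 8 gives $\mathbf E_xe_0^2\ge c_0/L$. As $e_0\le1$,
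$$\mathbf P_x\Big(e_0^2\ge\frac{c_0}{2L}\Big)\ge\frac{c_0}{2L}.\tag{9}$$

Next we show that it has a fair chance of slowing down afterwards. For $m\le s<(L+1)m$, let $\zeta_s=\sqrt{L/m}\,(h(X_{s+1})-h(X_s))$. By (8), $|\sum_s\zeta_s|\le4\varepsilon L$. The elementary inequality
$$\exp\big(y-\tfrac14\min(y^2,1)\big)\ge1+y\qquad(y\in\mathbb R),$$
applied one step at a time, yields
$$\mathbf E_x\Big[\exp\Big(\sum_s\zeta_s-\frac14\sum_s\min(\zeta_s^2,1)\Big)\,\Big|\,X_0,\dots,X_m\Big]\ge1.$$
The exponent is always at most $4\varepsilon L$. Moreover,
$$\sum_s\min(\zeta_s^2,1)\ge\sum_{i=1}^L\min(Le_i^2,1),$$
so the exponent is at most $-4\varepsilon L$ if $Le_i^2>32\varepsilon$ for all $1\le i\le L$. Since $32\varepsilon\le c_0/8$, it follows that for large $K$,
$$\mathbf P_x\Big(\min_{1\le i\le L}e_i^2\le\frac{c_0}{8L}\,\Big|\,X_0,\dots,X_m\Big)\ge\frac12e^{-4\varepsilon L}.\tag{10}$$

On the other hand, Section 3 says that slowing down is rare. By (8) and $Lm\le n$, the function $h$ satisfies (3) at every time $im$ with $i<L$. When the events in (9) and (10) both occur, we therefore have
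$$\frac{c_0}{8L}\le\Big(\sum_{i<L}W_m(im)\Big)^2\le L\sum_{i<L}W_m(im)^2.$$
Take expectations, average over $x$, and use (7). With $c>0$ independent of $K$, we obtain
$$\frac{c\,e^{-4\varepsilon L}}{L^2}\le L^2\Big(C_1\frac{\log K}K+\frac{Lm}N\Big).$$
The left side is $K^{-4\varepsilon+o(1)}$ and the right side is $K^{-1+o(1)}$. This is a contradiction. ∎

In $\mathbb Z^d$ we use Proposition 6 differently, to compare the walk with a second walk which has branched off from it. Let $\varrho\ge1$ bound the length of the steps. For $m=2^j$, let $X'$ agree with $X$ up to time $m$ and continue independently. Put
$$\sigma_j^2=m^{-2}\,\mathbf E_\pi|X_{2m}-X'_{2m}|^2.$$

**Lemma 9.** *If $\|\pi P-\pi\|_{\mathrm{TV}}\le2^{-J}$, then $\sum_{j<J}\sigma_j^2\le12\varrho^2$.*

*Proof.* Let $a_m=m^{-2}\mathbf E_\pi|X_m-X_0|^2\le\varrho^2$. The parallelogram law reads
$$|X_{2m}-X_0|^2+|X_{2m}-2X_m+X_0|^2=2|X_m-X_0|^2+2|X_{2m}-X_m|^2.$$
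The mean of the second term on the left is at least the mean conditional variance of $X_{2m}$ at time $m$, which is $m^2\sigma_j^2/2$. Hence $\sigma_j^2\le8(a_m-a_{2m})+4\varrho^2m2^{-J}$. Now sum over $j$. ∎

*Proof of Theorem 4.* Let $\mathcal G_r$ be the set of $x$ admitting a harmonic function $h_x$ with
$$|\nabla h_x|(x)\ge1/r,\qquad|h_x(y)-h_x(x)|\le|y-x|^{1/2}\psi(2|y-x|)\ \text{ for all }y.$$
If the theorem fails, then $\bigcup_r\mathcal G_r$ is nonempty with positive probability. We can then fix a chain, an integer $r$ and $\theta>0$ such that $\pi_{N_1}(\mathcal G_r)\ge\theta$ for all large $N_1$.

Take $N_1=2^{16K_1}$ and $\pi=\pi_{N_1}$. With $D=d+1$, this one measure is $N$-admissible for every $N=2^{16K}$ with $K_0\le K\le K_1$. Here $K_0$ is a large constant. Neither it nor the constants below depend on $K_1$.

Fix such a $K$ and a scale $m=2^j$ from Corollary 7. Let $U=\{x\in\mathcal G_r:mI_m(x)\le2C_1/\theta\}$, so that $\mathbf P_\pi(X_{2m}\in U)\ge\theta/4$. On this event, put
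$$h=h_{X_{2m}}/\sqrt{\lambda_K},\qquad\text{where }\lambda_K=8\varrho\,\psi(4\varrho N)^2.$$
Then
$$|h(y)-h(X_{2m})|^2\le\frac{|y-X_{2m}|}{8\varrho}\qquad\text{whenever }|y-X_{2m}|\le2\varrho N.\tag{11}$$
Lemma 8 and the Markov property at time $2m$ give
$$\mathbf E_\pi\big[e_h(2m,m)^2;\,X_{2m}\in U\big]\ge c/\lambda_K.$$

By (11) and $2m\le n$, the function $h$ satisfies (3) at times $0$ and $m$. Use primes for quantities computed along $X'$. The two walks share their first $m$ steps, so
$$e_h(2m,m)\le W_m(m)+W_m(0)+W'_m(0)+e'_h(m,m).$$

Now condition on the whole path $X$. This fixes $h$, while $X'$ after time $m$ is still a random walk started at $X_m$. A variance is at most the mean square distance to any constant. Choosing the constant $h(X_{2m})$ and using (11), we get
$$\mathbf E_\pi\big[e'_h(m,m)^2\mid X\big]\le\frac1m\operatorname{Var}\big(h(X'_{2m})\mid X\big)\le\frac1m\mathbf E_\pi\big[\,|X'_{2m}-X_{2m}|\ \big|\ X\big].$$
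The last three displays and (7) imply
$$\frac c{\lambda_K}\le4\sigma_j+C\frac{\log K}K.$$

Squaring and summing over the scales provided by Corollary 7, we find
$$\frac K{\lambda_K^2}\le C\sum_{K/2\le j<K}\sigma_j^2+C\frac{\log^2K}K.$$
Sum this over the powers of two $K\in[K_0,K_1]$. By Lemma 9, the total is bounded independently of $K_1$. But the integral of $1/(s\psi(s)^4)$ over $[4\varrho2^{16K},4\varrho2^{32K}]$ is at most $CK/\lambda_K^2$. So the integral in the theorem converges, a contradiction. ∎

## 5. Environments with slowly growing harmonic functions

We choose the harmonic function first and the environment afterwards.

Call $f$ a *gauge* if $f(0)=0$, $f(r)/\sqrt r$ is positive and nondecreasing, and $f(r)/r$ decreases to 0. Gauges are subadditive. Examples are the positive multiples of $\varphi$ and of
$$f_\beta(r)=\sqrt r\,\log^\beta(16+r),\qquad0<\beta\le1.$$
A function $u$ on a metric space has *modulus $f$* if $|u(x)-u(y)|\le f(\mathbf d(x,y))$ for all $x,y$.

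### From tracking to stationarity

Let $G$ be an infinite connected graph of bounded degree. A *rule* reads real numbers $S_0=0,S_1,\dots$ and outputs a vertex $y_t$ of $G$ after reading $S_t$, with $y_0$ fixed. It may toss coins, each independent of everything that came before.

**Definition 10.** A function $u:G\to\mathbb R$ *tracks martingales* if there are $a,C_0>0$ and a rule with the following property. Whenever $S$ is a martingale with increments bounded by $a$, for a filtration to which the coins are adapted,
$$\limsup_{N\to\infty}\frac1N\sum_{t<N}\mathbf E\,\mathbf d(y_t,y_{t+1})\le C_0,\qquad\limsup_{N\to\infty}\frac1N\sum_{t<N}\mathbf P\big(|u(y_t)-S_t|>C_0\big)\le\frac1{10}.$$

Note that the martingale is allowed to react to earlier outputs.

**Proposition 11.** *Suppose that $u:G\to\mathbb R$ has modulus $f$, where $f$ is a gauge, and that $u$ tracks martingales. Then there is a stationary environment which is a uniformly elliptic nearest neighbor walk on a local limit of $G\times\mathbb Z$, and which almost surely has a nonconstant harmonic function of modulus $14f$. If $G=\mathbb Z^{d-1}$, it is a stationary environment on $\mathbb Z^d$.*

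*Proof.* The extra coordinate will store the tracking error. Fix an integer $q\ge20C_0$. For integers $s\ge0$ put $\eta_s=f(s_0+s)/(s_0+s)$, where the integer $s_0\ge1$ is so large that $3q\eta_0\le a$. Note that $\eta_{s+1}\le\eta_s\le2\eta_{s+1}$.

*Step 1: the function.* Let
$$u_s(x)=\min_y\big(u(y)+\eta_s\mathbf d(x,y)\big).$$
Since $f(r)\le\eta_sr$ for $r\ge s_0+s$, the minimum is attained within distance $s_0+s$ of $x$. Therefore $u_s$ is $\eta_s$-Lipschitz, and
$$0\le u-u_s\le f(s_0+s),\qquad0\le u_s-u_{s+1}\le(\eta_s-\eta_{s+1})(s_0+s+1)\le\eta_s.$$
Treating distances below and above $s_0+s$ separately, we see that $u_s$ has modulus $2f$. Define
$$h(x,z)=u_{|z|}(x)+2\operatorname{sgn}(z)\sum_{s<|z|}\eta_s\qquad\text{on }G\times\mathbb Z.$$
This function is increasing in $z$, and its increment between the heights $|z|=s$ and $|z|=s+1$ lies in $[\eta_s,3\eta_s]$. Along a vertical segment of length $r$ it changes by at most $6\sum_{i=1}^rf(i)/i\le12f(r)$. So $h$ has modulus $14f$.

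*Step 2: a controlled walk.* At $(x,z)$, write $\eta=\eta_{|z|}$. A step up raises $h$ by some $v_+\in[\eta,6\eta]$, and a step down lowers it by some $v_-\in[\eta,6\eta]$. Distribute probability $1/4$ among the horizontal steps in any manner. These steps contribute some $b$ with $|b|\le\eta/4$ to the mean increment of $h$. Give the two vertical steps the probabilities
$$p_\pm=\frac{\frac34v_\mp\mp b}{v_++v_-}\ge\frac1{24}.$$
They add up to $3/4$, and the mean increment of $h$ is now zero. Thus we may steer horizontally as we please while keeping $h$ a martingale.

Construct $Z_t=(x_t,z_t)$ in this way, starting from $(y_0,0)$, and let $S_t=h(Z_t)-h(Z_0)$. Feed the rule with $S_0,S_q,S_{2q},\dots$, which is a martingale with increments at most $3q\eta_0\le a$. At time $t$, call $y_{\lfloor t/q\rfloor}$ the target. Given that the step is horizontal, with probability $9/10$ move to a neighbor closer to the target, or to any neighbor if $x_t$ is the target. Otherwise move to a uniform neighbor. Every neighbor of $Z_t$ is then chosen with probability at least some $\kappa>0$.

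Let $r_t$ be the distance from $x_t$ to the target, and let $J_t$ be the distance moved by the target between times $t$ and $t+1$. The walker's step changes the distance by at most $-1/5$ on average if $r_t>0$, and by $1/4$ on average if $r_t=0$. Hence
$$\mathbf Er_{t+1}-\mathbf Er_t\le\mathbf EJ_t-\tfrac15+\tfrac9{20}\mathbf P(r_t=0).$$
The time average of $\mathbf EJ_t$ is asymptotically at most $1/20$. Since $r_t\ge0$, that of $\mathbf P(r_t=0)$ is asymptotically at least $1/3$.

It follows that $|u(x_t)-S_t|\le C_0+a$ for an expected fraction at least $1/5$ of the times $t<N$, when $N$ is large. At these times $|h(x_t,z_t)-h(x_t,0)|$ is bounded by a constant. As $\sum_s\eta_s=\infty$, so is $|z_t|$. The conditional variance of the next increment of $S$ is then bounded below. We conclude that $\mathbf ES_N^2\ge cN$ for large $N$.

*Step 3: making the walk Markov and stationary.* We use occupation measures, as is standard in stochastic control, and then the Krylov–Bogolyubov argument. Put
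$$F_N(v,w)=\frac1N\sum_{t<N}\mathbf P(Z_t=v,Z_{t+1}=w),\qquad\mu_N(v)=\sum_wF_N(v,w),\qquad P_N(v,w)=\frac{F_N(v,w)}{\mu_N(v)}.$$
Where $\mu_N(v)=0$, use any one of the step distributions of Step 2. Each row of $P_N$ is a mixture of such distributions. So $P_N$ gives every neighbor probability at least $\kappa$, and $h$ is $P_N$-harmonic. Furthermore,
$$\|\mu_NP_N-\mu_N\|_{\mathrm{TV}}\le\frac1N,\qquad\sum_{v,w}F_N(v,w)(h(w)-h(v))^2\ge c.\tag{12}$$

Root $G\times\mathbb Z$ at a vertex sampled from $\mu_N$. Mark each oriented edge with its transition probability and with the increment of $h$. Rooted graphs with bounded degrees and bounded marks form a compact space in the local topology, so the laws converge along a subsequence. When $G=\mathbb Z^{d-1}$, we instead translate the root to the origin and use the product topology on the marks.

Ellipticity, harmonicity and the modulus pass to the limit. The operator which moves the root by one step preserves continuous functions, so the limit is stationary by the first part of (12). By the second part, $h$ is nonconstant with positive probability. This event does not depend on the root, so conditioning on it preserves stationarity. ∎

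### Scales

All our rules write $S_t$ in a positional number system. Fix
$$R=2^{22},\qquad M=6\sqrt R,\qquad T_k=R^k,\qquad A_k=\sqrt{T_k\log(k+1)}.$$
The levels are $k\ge1$, and $\sqrt R\,A_k\le A_{k+1}\le2\sqrt R\,A_k$.

Set $S_t=0$ for $t<0$. Let $\Omega_t$ be the event that, for every $k\ge1$, the oscillation of $S$ on $[t-9T_k,t]$ is at most $A_k$. By the maximal form of Azuma's inequality, if $a$ is small enough then
$$\mathbf P(\Omega_t^c)\le\sum_{k\ge1}2(k+1)^{-1/(72a^2)}\le\frac1{20}.\tag{13}$$
This is where the iterated logarithm comes from.

For the lattice examples we also choose $0<\gamma<2\beta\le2$, and put
$$g(r)=\frac r{\log^\gamma(16+r)},\qquad\ell_k=g(T_k).$$
Then $0<g'(r)\le\log^{-\gamma}(16+r)$ and $\ell_{k+1}\ge R\ell_k/4$. Also $f_\beta(\ell_k)\asymp\sqrt{T_k}\,k^{\beta-\gamma/2}$. Hence
$$12M\sum_{1\le l<k}\ell_l\le\frac{\ell_k}4,\qquad A_k\le Cf_\beta(\ell_k/4).\tag{14}$$

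To track martingales on a lattice, it is enough to do so with a function $u$ defined on a subset $E$ of the surrounding Euclidean space, counting outputs outside $E$ as failures. Indeed, McShane's formula $\inf_{y\in E}(u(y)+f(|x-y|))$ extends $u$ with the same modulus $f$. Rounding the outputs to the lattice then changes only $C_0$.

**Lemma 12.** *For $1/2<\beta\le1$, some function on $\mathbb Z$ of modulus $Cf_\beta$ tracks martingales.*

*Proof.* Take $1<\gamma<2\beta$. For finitely supported integer sequences with $|b_k|\le M$, put
$$u\Big(\sum_kb_k\ell_k\Big)=\sum_kb_kA_k.$$
If $k$ is the highest level at which two sequences differ, then the points are at least $\ell_k/4$ apart and the values differ by at most $CA_k$. By (14), $u$ is well defined and has modulus $Cf_\beta$.

Start with all $b_k=0$. At each multiple $t$ of $T_k$, treating higher levels first, reset $b_k$ to the integer nearest to $(S_t-\sum_{l>k}A_lb_l)/A_k$. Output $y_t=\sum_k\ell_kb_k\mathbf 1_{\{|b_k|\le M\}}$. The average speed of the output is at most $2M\sum_k\ell_k/T_k$, which is finite because $\gamma>1$.

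On $\Omega_t$ we have $|S-\sum_{l\ge k}A_lb_l|\le3A_k/2$ from the last reset of level $k$ until time $t$. So at time $t$ all digits satisfy $|b_k|\le3\sqrt R+1\le M$, and $|u(y_t)-S_t|\le3A_1/2$. Now use (13). ∎

### A graph of Laakso type

Changing the digits by jumps is too expensive for Theorem 3. We switch them on and off gradually instead, using two digits on each level which relieve each other.

A *register* is a pair $\alpha=(k,i)$, with level $k\ge1$ and $i\in\{0,1\}$. It is *idle* at the times in
$$O_\alpha=[-T_k,T_k]+4iT_k+8T_k\mathbb Z.$$
Put
$$\delta_\alpha(t)=\operatorname{dist}(t,O_\alpha),\qquad w_\alpha(t)=\min\{1,\delta_\alpha(t)/(2T_k)\}.$$
Then $w_{k,0}+w_{k,1}=1$. The *write times* of $\alpha$ are the right endpoints of its idle intervals. They are odd multiples of $T_k$. Write times of two distinct registers, of levels $k\le l$, are at least $T_k$ apart.

A *symbol* is an integer $c\in[-2M,2M]$. Fix an even map $c\mapsto[c]$ from the symbols onto the integers in $[-M,M]$, with $[0]=0$. The sign of a symbol plays no role until Lemma 14.

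The vertices of the graph $\mathcal L$ are the pairs $(t,\mathbf c)$, where $t\ge0$ is an integer and $\mathbf c=(c_\alpha)$ is a finitely supported family of symbols. Join $(t,\mathbf c)$ to $(t+1,\mathbf c')$ if $c_\alpha=c'_\alpha$ for every register $\alpha$ which does not have $t+1$ as a write time. This graph is connected and has bounded degree.

An interval of length $2r$ contains write times of at most one register with $T_k>2r$. Hence every ball of radius $r\ge1$ in $\mathcal L$ has at most
$$(2r+1)(4M+1)^{1+2\log_R(2r)}\le Cr^3\tag{15}$$
vertices. Define
$$u(t,\mathbf c)=\sum_{\alpha=(k,i)}A_k\,[c_\alpha]\,w_\alpha(t).$$

**Lemma 13.** *The function $u$ on $\mathcal L$ has modulus $C\varphi$ and tracks martingales.*

*Proof.* If $c_\alpha$ changes along an edge, then $w_\alpha$ vanishes at both ends. So each term of level $k$ is bounded by $MA_k$ and is $MA_k/(2T_k)$-Lipschitz. Over a distance $r\ge1$, the function $u$ therefore changes by at most $C\sum_kA_k\min(1,r/T_k)\le C\varphi(r)$.

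The rule keeps an integer $b_\alpha(t)$ for each register, equal to zero for $t\le0$. Put
$$Y_k(t)=\sum_{l\ge k}\sum_{i}A_l\,b_{l,i}(t)\,w_{l,i}(t),\qquad U_k(t)=S_t-Y_k(t).$$
At each write time $\tau$ of $\alpha=(k,i)$, reset $b_\alpha$ to the integer nearest to $U_{k+1}(\tau)/A_k$. For negative $\tau$ this agrees with our convention. If $|b_\alpha|\le M$, write in the register a symbol with $[c_\alpha]=b_\alpha$, choosing its sign by a fair coin. Otherwise write 0. The outputs $y_t=(t,\mathbf c(t))$ form a path in $\mathcal L$, so they move at unit speed.

We claim that on $\Omega_t$, for every $k$,
$$|U_k|\le\tfrac52A_k\quad\text{and}\quad Y_k\text{ is }\frac{2A_k}{T_k}\text{-Lipschitz}\qquad\text{on }[t-T_k,t].\tag{16}$$
If $T_k>t$ this is clear, since the interval contains 0 and $Y_k$ vanishes on it. We proceed by downward induction.

Assume (16) for $k+1$. On $J=[t-9T_k,t]$ the function $Y_{k+1}$ is then $A_k/(9T_k)$-Lipschitz, so $U_{k+1}$ oscillates by at most $2A_k$ on $J$. For $s\in[t-T_k,t]$, the last write times of both registers of level $k$ before or at $s$ lie in $J$. So each of the two numbers $A_kb_{k,i}(s)$ is within $A_k/2$ of a value of $U_{k+1}$ on $J$.

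As the two weights add up to 1, this gives $|U_k(s)|\le5A_k/2$. It also shows that the two numbers differ by at most $3A_k$. A register rewritten at time $s$ has weight zero at $s-1$ and at $s$. Hence $Y_k-Y_{k+1}$ changes by at most $3A_k/(2T_k)$ between these times. This proves (16).

On $\Omega_t$ we now have $|b_\alpha(t)|\le5\sqrt R+1\le M$ for every $\alpha$. Therefore $u(y_t)=Y_1(t)$, and $|u(y_t)-S_t|\le5A_1/2$. We conclude by (13). ∎

*Proof of Theorem 3.* Apply Proposition 11 to $\mathcal L$ and $u$. By (15), all balls of radius $r\ge1$ in $\mathcal L\times\mathbb Z$, and hence in its local limits, have at most $Cr^4$ vertices. ∎

### Drawing the graph in three dimensions

In Lemma 12 the speeds $\ell_k/T_k$ of the levels had to be summable. With gradual motion and random signs, it suffices that they be square summable. This matches Lemma 9.

**Lemma 14.** *For $1/4<\beta\le1$, some function on $\mathbb Z^3$ of modulus $Cf_\beta$ tracks martingales.*

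*Proof.* Take $1/2<\gamma<2\beta$. For $\alpha=(k,i)$, define the planar vector
$$v_\alpha(t)=\Big(g\big(\min\{T_k,2R\delta_\alpha(t)\}\big),\ \ (-1)^i\ell_k\min\Big\{1,\Big(\frac{2R\delta_\alpha(t)}{T_k}-1\Big)_+\Big\}\Big).$$
It vanishes when $\alpha$ is idle. As $\delta_\alpha$ grows to $T_{k-1}/2$, it moves along the first axis to $(\ell_k,0)$. It then moves to $\ell_k(1,(-1)^i)$, where it stays for $\delta_\alpha\ge T_{k-1}$. Define $\Phi:\mathcal L\to\mathbb R\times\mathbb R^2$ by
$$\Phi(t,\mathbf c)=\Big(t,\sum_\alpha c_\alpha v_\alpha(t)\Big).$$

*Step 1: vertices at equal times.* We claim that for $x=(t,\mathbf c)$ and $x'=(t,\mathbf c')$,
$$|u(x)-u(x')|\le Cf_\beta(|\Phi(x)-\Phi(x')|).\tag{17}$$
Only the registers in $\mathcal D=\{\alpha:c_\alpha\ne c'_\alpha,\ \delta_\alpha(t)>0\}$ contribute to either difference. We may assume that $\mathcal D$ is nonempty. Let $k$ be its highest level. By (14), it suffices to find a level $j$ with
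$$|\Phi(x)-\Phi(x')|\ge\ell_j/4,\qquad|u(x)-u(x')|\le CA_j.\tag{18}$$
For any $j$, the levels below $j$ contribute at most $\ell_j/4$ to the first difference, by (14), and at most $CA_j$ to the second.

Suppose first that some $\alpha\in\mathcal D$ of level $k$ has $\delta_\alpha(t)\ge T_{k-1}/2$, so that $|v_\alpha(t)|\ge\ell_k$. At any time, one of the two vectors of level $k$ is in its final position. The other is zero or makes an angle between $\pi/4$ and $\pi/2$ with it. So level $k$ contributes a vector of length at least $\ell_k/\sqrt2$, and (18) holds with $j=k$.

Otherwise, $\mathcal D$ contains exactly one register $\alpha$ of level $k$, and
$$T_{l-1}/2\le\delta_\alpha(t)<T_l/2\qquad\text{for some }1\le l<k.$$
This register contributes a vector of length at least $\ell_l$ along the first axis of the plane. Its contribution to $|u(x)-u(x')|$ is at most $CA_kT_l/T_k\le CA_l$.

Moreover, $t$ is within $T_l/2$ of a multiple of $T_k$. So for $l\le j<k$, the register $(j,0)$ is idle and $v_{j,1}(t)=\ell_j(1,1)$. If $\mathcal D$ contains one of these registers $(j,1)$, take the highest one. The second planar coordinate then gives (18). If it contains none, the first planar coordinate gives (18) with $j=l$. This proves (17).

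*Step 2: speed.* Run the rule of Lemma 13. A register rewritten at time $t+1$ is idle at $t$ and at $t+1$. Therefore
$$\Phi(y_{t+1})-\Phi(y_t)=\Big(1,\sum_\alpha c_\alpha(t)\big(v_\alpha(t+1)-v_\alpha(t)\big)\Big).$$
The variables $c_\alpha(t)$ are bounded. They are pairwise orthogonal, because the more recently written of two symbols has a fresh random sign. Those with $T_k>t$ vanish.

By the bound on $g'$, the sum of $|v_\alpha(t+1)-v_\alpha(t)|^2$ over one period, of length $8T_k$, is at most
$$C\sum_{0\le s\le T_k}\log^{-2\gamma}(16+s)\le CT_kk^{-2\gamma}.$$
Since $2\gamma>1$, we obtain
$$\frac1N\sum_{t<N}\mathbf E|\Phi(y_{t+1})-\Phi(y_t)|^2\le1+C\sum_{k:\,T_k\le N}k^{-2\gamma}\le C.\tag{19}$$

*Step 3: vertices at different times.* For $\lambda\ge1$, let $\mathcal K$ be the set of endpoints $x_t$ of paths $x_0,\dots,x_t$ in $\mathcal L$ such that $x_s$ has time coordinate $s$ and
$$|\Phi(x_t)-\Phi(x_s)|\le\lambda(t-s)\qquad\text{for all }s\le t.$$
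Apply the Hardy–Littlewood maximal inequality to the step lengths of $\Phi(y_t)$. By (19), the expected number of $t<N$ with $y_t\notin\mathcal K$ is at most $CN/\lambda$. Fix $\lambda$ so that this is at most $N/20$.

Let $x,x'\in\mathcal K$ have time coordinates $t\ge t'$, and let $r=|\Phi(x)-\Phi(x')|$, so that $r\ge t-t'$. Let $x''$ be the vertex at time $t'$ on a path witnessing $x\in\mathcal K$. Then
$$\mathbf d(x,x'')\le r,\qquad|\Phi(x'')-\Phi(x')|\le(1+\lambda)r.$$
Lemma 13 and (17) give
$$|u(x)-u(x')|\le C\varphi(r)+Cf_\beta((1+\lambda)r)\le Cf_\beta(r).$$

Thus $u$ induces a well-defined function of modulus $Cf_\beta$ on $\Phi(\mathcal K)\subset\mathbb R^3$. The outputs $\Phi(y_t)$ have bounded mean speed by (19). They track $S$ except when $\Omega_t$ fails or $y_t\notin\mathcal K$, which happens for an expected fraction at most $1/10$ of the times. ∎

*Proof of Theorem 1.* Part 1 is Theorem 4 with $\psi(r)=\log^{1/4}(16+r)$.

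For part 2 we may assume $\beta\le1$. If $\beta>1/2$, take the function of Lemma 12. If $\beta>1/4$ and $d\ge4$, take that of Lemma 14. Regard it as a function on $\mathbb Z^{d-1}$ which ignores the remaining coordinates, and apply Proposition 11. ∎

## 6. Open questions

Our four-dimensional example uses one coordinate for time, two for the digits and one for the tracking error. In lower dimensions, Theorem 1 only places the critical power of the logarithm in $[1/4,1/2]$.

**Question 1.** What is the critical value of $\beta$ for uniformly elliptic nearest neighbor environments on $\mathbb Z^2$ and on $\mathbb Z^3$?

We proved that the integral test is sharp on the scale of powers of the logarithm. It may be exact.

**Question 2.** Let $d\ge4$, and let $\psi$ be nondecreasing with $\int_1^\infty dr/(r\psi(r)^4)<\infty$. Is there a stationary environment in $\mathbb Z^d$ with a nonconstant harmonic function of growth $O(\sqrt r\,\psi(r))$?

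Finally, the proof of Theorem 4 suggests that the distance between two walkers matters more than the displacement of one. Proposition 6, however, gives useful information only for functions of growth close to $\sqrt r$.

**Question 3.** In a stationary environment in $\mathbb Z^d$, suppose that two independent walks from the root satisfy $\mathbb E\,\mathbf E_\rho|X_n-X'_n|^2\le Cn$. Must every sublinear harmonic function be constant?
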